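\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\proj}{{\mathbb P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Grass}{\operatorname{Gr}}
\renewcommand{\tilde}{\widetilde}

\begin{document}
\title{Complete tetrahedra and a pencil of conics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14M15}
\keywords{Space of tetrahedra, pencil of conics, small resolution.}

\begin{abstract}
We give a short proof that the Babson--Gunnells--Scott space of complete
tetrahedra is nonsingular, by reducing the question to the small resolution
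of an ordinary double point.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Four labeled points spanning $\proj^3$ determine six lines and four planes.
These configurations form a variety $X^\circ$, whose closure $X$ in a product
of Grassmannians is singular. There are several reasons to want a good
resolution of $X$:
\begin{itemize}
\item The corresponding resolution for triangles underlies Schubert's
enumerative geometry of triangles \cite{schubert}.
\item Varieties such as $X$ provide geometric models for generalized Schur
modules \cite{magyar}.
\item The problem is an analogue, for flats of all dimensions at once, of the
one that Fulton and MacPherson solved for points \cite{fm}.
\end{itemize}

\subsection{}
Babson, Gunnells, and Scott \cite{bgs} defined a symmetric modification
$\tilde X\to X$, the space of \emph{complete tetrahedra}, and proved that it
is nonsingular. They went on to describe its boundary and cohomology in
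\cite{bgs2}. The purpose of this note is to give a simpler, self-contained
proof of their nonsingularity theorem (Theorem~\ref{main}).

Their argument begins by showing that $\tilde X$ is locally a vector bundle
over a threefold $Z$, the \emph{core}, which lies in a product of $19$
projective spaces. They find equations for $Z$ with the help of Macaulay2, use
degenerations to reduce to a special locus, enumerate that locus ($66$ points
and $4$ curves, of five types), and apply the Jacobian criterion to each type.
We keep the passage to the core and replace all the other steps.

\subsection{}
The idea is to identify $Z$. Let $S$ be the blowup of $\proj^2$ at four general
points, and let $S\to\proj^1$ be the pencil of conics through them. The fiber
product
\[
Q=S\times_{\proj^1}S
\]
is nonsingular except for three ordinary double points, one for each singular
conic. We show that \emph{$Z$ is a small resolution of $Q$}.

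The two copies of $S$ come from the vertices and from the planes of the
tetrahedron. The lines contribute twelve coordinates, which we arrange as the
off-diagonal entries of a $4\times4$ matrix. The first copy of $S$ controls the
ratios within each column, and the second controls the ratios within each row.
Counting rows and columns then shows that the lines add nothing to $Q$ except
at the double points.

\subsection{}
Sections~\ref{s:local} and~\ref{s:core} reprove in brief the reduction to the
core, which is due to \cite[\S\S4--6]{bgs}. The identities \eqref{eq:y} and
\eqref{eq:cross} are forms of the quadric and quartic relations of that paper,
and \eqref{eq:cross} is also von Staudt's classical theorem that a general line
determines the same cross-ratio with the vertices of a tetrahedron as with its
faces. The small resolution of a double point goes back to Atiyah
\cite{atiyah}. Since $S\cong\overline M_{0,5}$, the threefold $Q$ is familiar
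from Knudsen's construction of $\overline M_{0,6}$ \cite{knudsen}. What we add
is the identification of $Z$ in terms of $Q$.

A closely related threefold, birational to $Z$, is the Chow quotient of the
flag variety of $\C^4$ by the maximal torus. Corey and Olarte \cite{co} proved
it smooth by tropical methods, and Barban, Occhetta, and Sol\'a Conde
\cite{bos} did so by constructing it as an iterated blowup of $\proj^3$. Both
papers use computer calculations. Our proof depends on none of the works cited
here.

\subsection{}
Section~\ref{s:setup} recalls the definition of $\tilde X$.
Section~\ref{s:local} puts coordinates on an open subset, and
section~\ref{s:core} passes to the core. In section~\ref{s:Q} we map $Z$
birationally onto $Q$, and in section~\ref{s:nonsing} we determine this map and
deduce the theorem.

\section{Notation and the variety $\tilde X$}\label{s:setup}

\subsection{}
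Let $G=\GL_4(\C)$. We write subsets of $\{1,2,3,4\}$ as strings, such as $ij$.
Four independent lines $\ell_1,\dots,\ell_4\subset\C^4$ give a point
$(\sum_{i\in I}\ell_i)_I$ of $\prod_I\Grass_{|I|}(\C^4)$, where $I$ runs over
the proper nonempty subsets. These points form a $G$-orbit $X^\circ$, which is
irreducible of dimension $12$, and $X$ is its closure. Let $F_I$ be the
tautological bundle on $X$ from the $I$th factor, and put $F_\varnothing=0$ and
$F_{1234}=X\times\C^4$. Then $F_I\subset F_J$ whenever $I\subset J$.

\subsection{}
For $d=1,2,3$, the \emph{hypersimplex} $\Delta_d$ has the $d$-element subsets
as its vertices, and the pairs $\{I,J\}$ with $|I\cap J|=d-1$ as its edges.
Thus $\Delta_1$ and $\Delta_3$ are tetrahedra and $\Delta_2$ is an octahedron.
Their triangular faces are
\[
\{i,j,k\},\qquad \{ij,ik,jk\},\qquad \{ij,ik,il\},\qquad \{ijk,ijl,ikl\},
\]
four of each kind. Here and below $i,j,k,l$ denote $1,2,3,4$ in some order. Let
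$\cE$ be the set of all $24$ edges, and let $\cH$ consist of the $16$ triangles
and the three hypersimplices. For $\beta\in\cH$, let $\cE(\beta)$ be the set of
edges of $\beta$.

\subsection{}
For an edge $\alpha=\{I,J\}$, with $I<J$ lexicographically, put
\[
P_\alpha=\proj(F_{I\cup J}/F_{I\cap J}),\qquad
E_\alpha=P_\alpha\times_XP_\alpha .
\]
The pair $(F_I/F_{I\cap J},\,F_J/F_{I\cap J})$ is a section of $E_\alpha$, and
over $X^\circ$ it misses the diagonal $D_\alpha$. For $\beta\in\cH$ let
$E_\beta$ and $D_\beta$ be the products of the $E_\alpha$ and of the $D_\alpha$
for $\alpha\in\cE(\beta)$. Put
\[
E=\prod_{\beta\in\cH}E_\beta,\qquad
E_\#=\prod_{\beta\in\cH}\operatorname{Bl}_{D_\beta}E_\beta .
\]
All these products are taken over $X$. The sections of the $E_\alpha$ combine
to a section $\sigma\colon X\to E$, which lifts over $X^\circ$ to $E_\#$.

\begin{definition}[\cite{bgs}]
The space $\tilde X$ of \emph{complete tetrahedra} is the closure in $E_\#$ of
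the image of $X^\circ$.
\end{definition}

The construction is $G$-equivariant, so $G$ acts on $\tilde X$ compatibly with
the projection $\tilde X\to X$.

\section{The local resolution $\tilde U$}\label{s:local}

\subsection{}
Let $V_d\subset\C^4$ be the span of $e_d,\dots,e_4$. Let $U\subset X$ be the
open set where $F_I\cap V_{|I|+1}=0$ for all proper nonempty $I$. Put
$U^\circ=U\cap X^\circ$, and let $\tilde U$ be the preimage of $U$ in
$\tilde X$. A general element of $G$ moves any given point of $X$ into $U$, so
the translates of $\tilde U$ cover $\tilde X$.

Let $|I|=d$. Over $U$, the space $F_I$ has a unique \emph{reduced basis}, whose
first $d$ coordinates form the identity matrix. The entries of the reduced bases
generate the coordinate ring of $U$, since $U$ is closed in a product of big
cells of Grassmannians. The last vector of the reduced basis spans
$F_I\cap V_d$. We write it as
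\[
s_I=e_d+t_Ie_{d+1}+\cdots\quad(d\le3),\qquad s_{1234}=e_4 .
\]
If $\{I,J\}$ is an edge of $\Delta_d$, then $s_J-s_I$ lies in
$F_{I\cup J}\cap V_{d+1}$, and therefore
\begin{equation}\label{eq:edge}
s_J-s_I=(t_J-t_I)\,s_{I\cup J}.
\end{equation}
For $\alpha=\{I,J\}$ with $I<J$, put $x_\alpha=t_J-t_I$.

\subsection{}
Let $N\cong\bbA^6$ be the group of lower triangular matrices with $1$'s on the
diagonal. For a maximal chain $I_1\subset I_2\subset I_3\subset I_4=1234$ of
nonempty subsets, the vectors $s_{I_1},\dots,s_{I_4}$ are the columns of a
matrix in $N$, and the first $d$ of them are a basis of $F_{I_d}$. Let
$n\colon U\to N$ be this matrix for the chain
$1\subset12\subset123\subset1234$.

If $x_\alpha$ vanishes at a point, then $s_I=s_J$ there, and so
$F_I=F_{I\cap J}+\C s_I=F_J$. Hence no $x_\alpha$ has a zero on $U^\circ$. Let
$\proj_\beta$ be the projective space with coordinates indexed by $\cE(\beta)$.
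We obtain a morphism
\[
\eta\colon U^\circ\longrightarrow\prod_{\beta\in\cH}\proj_\beta ,
\]
whose $\beta$th component is $[\,x_\alpha\mid\alpha\in\cE(\beta)\,]$.

\begin{lemma}\label{lem:local}
The variety $\tilde U$ is isomorphic to the closure of the image of
\[
(n,x,\eta)\colon U^\circ\longrightarrow
N\times\bbA^{\cE}\times\prod_{\beta\in\cH}\proj_\beta .
\]
\end{lemma}

\begin{proof}
Over $U$, the vectors $s_I$ and $s_{I\cup J}$ give a frame of
$F_{I\cup J}/F_{I\cap J}$. The lines spanned by $s_I+z\,s_{I\cup J}$ form an
open set $U\times\bbA^1$ of $P_\alpha$. This gives an open set $U\times\bbA^2$
of $E_\alpha$, with coordinates $z^-_\alpha,z^+_\alpha$, in which $D_\alpha$ is
defined by $z^+_\alpha-z^-_\alpha=0$. By \eqref{eq:edge} the section is
$(z^-_\alpha,z^+_\alpha)=(0,x_\alpha)$. Let $W\subset E$ be the product of
these open sets. The part of $E_\#$ over $W$ is closed in
$W\times\prod\proj_\beta$, and away from the centers its $\beta$th coordinate
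is $[\,z_\alpha^+-z_\alpha^-\mid\alpha\in\cE(\beta)\,]$. Now $\tilde X$ lies
over the closed set $\sigma(X)$, and $\sigma$ embeds $U$ as a closed subvariety
of $W$. So $\tilde U$ is the closure of the graph of $\eta$ in
$U\times\prod\proj_\beta$.

It remains to see that $(n,x)\colon U\to N\times\bbA^\cE$ is a closed
embedding. Let $R\subset\cO(U)$ be the subalgebra generated by the entries of
$n$ and the $x_\alpha$. If two maximal chains differ in one place, then by
\eqref{eq:edge} their matrices differ by a column operation with coefficient
$\pm x_\alpha$. All maximal chains are connected by such steps, so every $s_I$
has entries in $R$. The reduced basis of $F_{I_d}$ is obtained from
$s_{I_1},\dots,s_{I_d}$ by inverting a unipotent triangular matrix, so it too
has entries in $R$. Thus $R=\cO(U)$.
\end{proof}

\section{The core $Z$}\label{s:core}

\begin{definition}
The \emph{core} $Z$ is the closure of $\eta(U^\circ)$ in $\prod\proj_\beta$.
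\end{definition}

Let $L_d$ be the pullback to $Z$ of the tautological line bundle on
$\proj_{\Delta_d}$. The total space $L$ of $L_1\oplus L_2\oplus L_3$ is a closed
subvariety of $\bbA^\cE\times Z$.

\begin{proposition}\label{prop:bundle}
We have $\tilde U\cong N\times L$. In particular $\dim Z=3$, and $\tilde X$ is
nonsingular if $Z$ is.
\end{proposition}

\begin{proof}
The image of $(n,x,\eta)$ lies in $N\times L$, so by Lemma~\ref{lem:local} it
suffices to show that it is dense there. A lower triangular $g\in G$ preserves
each $V_d$, and hence $U^\circ$. For $|I|=d$ we have
$s_I(gp)=g_{dd}^{-1}\,g\,s_I(p)$, so \eqref{eq:edge} gives
\[
x_\alpha(gp)=\frac{g_{d+1,d+1}}{g_{dd}}\,x_\alpha(p)
\qquad\text{for }\alpha\in\cE(\Delta_d).
\]
Thus diagonal matrices fix $\eta(p)$ and rescale the three components of $x(p)$
independently. An element $g\in N$ fixes $\eta(p)$ and $x(p)$, and sends $n(p)$
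to $g\,n(p)$. So the image is dense in the fiber of $N\times L$ over every
point of $\eta(U^\circ)$, and therefore in $N\times L$. Finally,
$\dim Z=12-6-3$.
\end{proof}

\section{The fiber product $Q$}\label{s:Q}

\subsection{}
Put $a_i=t_i$ and $b_i=t_{jkl}$. Up to sign, the functions $x_\alpha$ for
$\Delta_1$, $\Delta_3$, and $\Delta_2$ are respectively
\[
a_{jk}=a_j-a_k,\qquad b_{jk}=b_j-b_k,\qquad y_{il}=t_{ij}-t_{ik}\qquad(j<k).
\]
We regard the twelve $y_{il}$ as a $4\times4$ matrix $y$ with blank diagonal.
Its $l$th column belongs to the triangle $\{ij,ik,jk\}$, and its $i$th row to
the triangle $\{ij,ik,il\}$. Relabeling the indices permutes the rows and the
columns simultaneously, up to the signs of the entries.

\begin{lemma}\label{lem:matrix}
There are nowhere vanishing functions $c_l$ and $r_i$ on $U^\circ$ such that
$y_{il}=c_la_{jk}=r_ib_{jk}$. That is,
\begin{equation}\label{eq:y}
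y=\begin{pmatrix}
\cdot&c_2a_{34}&c_3a_{24}&c_4a_{23}\\
c_1a_{34}&\cdot&c_3a_{14}&c_4a_{13}\\
c_1a_{24}&c_2a_{14}&\cdot&c_4a_{12}\\
c_1a_{23}&c_2a_{13}&c_3a_{12}&\cdot
\end{pmatrix}
=\begin{pmatrix}
\cdot&r_1b_{34}&r_1b_{24}&r_1b_{23}\\
r_2b_{34}&\cdot&r_2b_{14}&r_2b_{13}\\
r_3b_{24}&r_3b_{14}&\cdot&r_3b_{12}\\
r_4b_{23}&r_4b_{13}&r_4b_{12}&\cdot
\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
Sum \eqref{eq:edge} around the triangle $\{i,j,k\}$ and take the third
coordinate. Then sum it around $\{ij,ik,il\}$ and take the fourth. The results
are
\begin{align*}
(a_j-a_i)t_{ij}+(a_k-a_j)t_{jk}+(a_i-a_k)t_{ik}&=0,\\
(t_{ij}-t_{ik})b_l+(t_{ik}-t_{il})b_j+(t_{il}-t_{ij})b_k&=0.
\end{align*}
The first says that $(t_{ij}-t_{ik})/(a_j-a_k)$ is unchanged when $i$ and $k$
are exchanged. The second says that $(t_{ij}-t_{ik})/(b_j-b_k)$ is unchanged
when $j$ and $l$ are exchanged. Both quotients are symmetric in $j$ and $k$, so
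the first depends only on $l$ and the second only on $i$.
\end{proof}

The submatrix in rows $2,3$ and columns $1,4$ provides four ratios
\begin{equation}\label{eq:uv}
\begin{aligned}
u&=\frac{y_{34}}{y_{24}}=\frac{a_{12}}{a_{13}},&\qquad
v&=\frac{y_{21}}{y_{31}}=\frac{a_{34}}{a_{24}},\\[4pt]
u'&=\frac{y_{34}}{y_{31}}=\frac{b_{12}}{b_{24}},&
v'&=\frac{y_{21}}{y_{24}}=\frac{b_{34}}{b_{13}}.
\end{aligned}
\end{equation}
They satisfy $uv=u'v'$, which is to say
\begin{equation}\label{eq:cross}
\frac{a_{12}a_{34}}{a_{13}a_{24}}=\frac{b_{12}b_{34}}{b_{13}b_{24}}.
\end{equation}

\subsection{}\label{ss:S}
View the $a_{jk}$ as linear forms on the plane
$\proj^2=\proj\bigl(\C^4/\C(1,1,1,1)\bigr)$. They embed it linearly in
$\proj_{\Delta_1}$. The three forms belonging to the triangle $\{i,j,k\}$
define the projection from the point $[e_l]$. The closure of the graph of these
four projections is the blowup $S$ of $\proj^2$ at $[e_1],\dots,[e_4]$. So the
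five components of $\eta$ that come from $\Delta_1$ amount to a map
$a\colon U^\circ\to S$. In the same way, the five that come from $\Delta_3$
amount to a map $b\colon U^\circ\to S$.

The conics $a_{12}a_{34}=0$ and $a_{13}a_{24}=0$ meet transversally at the four
points $[e_l]$. Hence
\[
\kappa=\frac{a_{12}a_{34}}{a_{13}a_{24}}\colon S\longrightarrow\proj^1
\]
is a morphism whose fibers are isomorphic to the conics through these points.
The singular ones are the three line pairs $a_{ij}a_{kl}=0$. So $\kappa$ has
exactly three critical points, the nodes $a_{ij}=a_{kl}=0$, and they lie in
different fibers. Relabeling preserves the pencil and permutes the nodes
transitively.

\subsection{}\label{ss:Q}
Let
\[
Q=\{(q,q')\in S\times S\mid\kappa(q)=\kappa(q')\}.
\]
This hypersurface is nonsingular at $(q,q')$ unless $q$ and $q'$ are both
critical. That leaves the three points $(o,o)$ with $o$ a node, which we call
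the \emph{double points}. The map $Q\to\proj^1$ has two-dimensional fibers, so
every component of $Q$ dominates $\proj^1$. The general fiber is a product of
two smooth conics, so $Q$ is irreducible.

\begin{proposition}\label{prop:graph}
The matrix $y$ defines a rational map $Q\dashrightarrow\proj^{11}$, and $Z$ is
isomorphic to the closure of its graph.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:matrix}, the components of $\eta$ for the eight triangles of
$\Delta_2$ repeat those for the triangles of $\Delta_1$ and $\Delta_3$, up to
the signs and order of the coordinates. Omitting them does not change $Z$. So
$Z$ is the closure of the image of
$(a,b,y)\colon U^\circ\to S\times S\times\proj^{11}$, and by \eqref{eq:cross}
it lies in $Q\times\proj^{11}$.

Any two entries of $y$ are joined by moves along rows and columns, so by
\eqref{eq:y} their ratio is a product of ratios of $a_{jk}$'s and ratios of
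$b_{jk}$'s. Hence $Z\to Q$ is birational onto its image. The image is all of
$Q$, because $\dim Z=3$ and $Q$ is an irreducible threefold.
\end{proof}

\section{Nonsingularity}\label{s:nonsing}

\subsection{}
Fix a point $(q,q')\in Q$, with local ring $\cO$. Say that an entry $f$ of $y$
\emph{divides} an entry $f'$ if $f'/f\in\cO$, and call two entries
\emph{associates} if each divides the other.

By \eqref{eq:y} and \ref{ss:S}, each row and each column of $y$ defines a
morphism $Q\to\proj^2$, namely one of the four projections on one of the two
factors. Its image lies in the line $z_1-z_2+z_3=0$, and every point of that
line has at least two nonzero coordinates. Therefore:
\begin{itemize}
\item[$(*)$] \emph{In each row and in each column, at least two of the three
entries divide all three.}
\end{itemize}

\begin{lemma}\label{lem:regular}
The map $y\colon Q\dashrightarrow\proj^{11}$ is regular away from the double
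points.
\end{lemma}

\begin{proof}
Call an entry \emph{minimal} if it is divisible only by its associates. Every
entry is divisible by a minimal one. If the minimal entries are all associates,
then one of them divides every entry, and $y$ is regular at $(q,q')$.

Suppose instead that there are two distinct associate classes $M$ and $M'$ of
minimal entries. If such a class meets a row or column, then by minimality it
contains the entries of that row or column given by $(*)$. It follows that $M$
and $M'$ share no row or column, and that each meets at least two rows and two
columns. There are only four rows and four columns, so each class meets exactly
two of each and fills a $2\times2$ submatrix. Since the diagonal is blank,
after relabeling we have
\[
M=\{y_{13},y_{14},y_{23},y_{24}\},\qquad
M'=\{y_{31},y_{32},y_{41},y_{42}\}.
\]

Now $y_{24}$ and $y_{31}$ divide all entries of their rows and columns. In
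particular both divide $y_{34}$ and $y_{21}$, which belong to neither class. So
the four ratios \eqref{eq:uv} lie in the maximal ideal of $\cO$. The ratios $u$
and $v$ come from morphisms $S\to\proj^1$ on the first factor. Both vanish at
$q$, so $q$ is a critical point of $\kappa=uv$. Likewise $q'$ is a critical
point of $\kappa=u'v'$. Hence $(q,q')$ is a double point.
\end{proof}

\begin{theorem}\label{main}
The core $Z$ is a small resolution of $Q$, and the space $\tilde X$ of complete
tetrahedra is nonsingular.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:graph} and Lemma~\ref{lem:regular}, the map $Z\to Q$
is an isomorphism away from the double points, and $Q$ is nonsingular there by
\ref{ss:Q}. By symmetry it remains to work near the double point $(o,o)$ with
$o=[0,0,1,1]$.

The forms $a_{12}$ and $a_{34}$ vanish at $o$, and the other four do not; the
same holds for the $b_{jk}$. So $u,v,u',v'$ are local analytic coordinates on
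$S\times S$, in which $Q$ is the cone
\[
uv=u'v'.
\]
We read off from \eqref{eq:y} that $y_{24}$ divides the entries of column $4$
and also $y_{23}$, which divides the entries of column $3$. Similarly $y_{31}$
divides the entries of column $1$ and also $y_{32}$, which divides the entries
of column $2$. Thus every entry is a regular multiple of $y_{24}$ or of
$y_{31}$. Over a neighborhood of $(o,o)$, then, $Z$ is isomorphic to the
closure of the graph of
\[
[y_{31}:y_{24}]=[u:u']=[v':v].
\]
For the cone, this closure is
\[
\bigl\{\,(u,v,u',v',[\lambda:\mu])\in\C^4\times\proj^1\bigm|
\mu u=\lambda u',\ \ \mu v'=\lambda v\,\bigr\}.
\]
This is a vector bundle of rank two over $\proj^1$, so it is nonsingular, and
its fiber over the origin is a curve. Hence $Z$ is a small resolution of $Q$,
and $\tilde X$ is nonsingular by Proposition~\ref{prop:bundle}.
\end{proof}

\end{document}
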